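\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sym}{\operatorname{sym}}
\allowdisplaybreaks

\begin{document}

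\title[Sobolev metrics on immersed manifolds with boundary]{Complete Sobolev metrics on spaces of immersed manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when reparametrization invariant Sobolev metrics of order $k>\frac m2+1$ are complete on the space of immersions of a compact $m$-manifold with boundary, $m\ge2$, into a complete Riemannian manifold.
In contrast to open curves, no choice of coefficients depending on volume or boundary volume gives completeness.
Instead one has to add boundary integrals: for a natural family of curvature weighted metrics, completeness holds if and only if these have order at least $\frac{m+1}2$.
In that range minimizing geodesics exist, and geodesics with smooth initial data stay smooth up to the boundary for all time.
For surfaces in a target of bounded geometry the same holds without curvature weights.
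\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Background}
Shape analysis compares curves, surfaces and solids by means of reparametrization invariant Riemannian metrics on spaces of immersions \cite{BHM}. Geodesic shooting and geodesic matching are well defined only if geodesics exist for all time and if shapes can be joined by shortest paths. Mumford conjectured that Sobolev metrics of high order are geodesically complete; see \cite{BMW} for the history.

For closed curves this was proved by Bruveris, Michor and Mumford \cite{BMM14}. It was extended to metric completeness and minimizing geodesics in \cite{Bru}, and to fractional orders in \cite{BHeM}. Bauer, Maor and Michor \cite{BMM} allowed a Riemannian target, and they allowed the curve to have endpoints. Endpoints change the answer: constant coefficient metrics on open curves are incomplete \cite{BBCM}, and their completion is a subtle object \cite{GM}. However, an open curve can degenerate only by losing all of its length, and so coefficients depending on the length restore completeness \cite{BMM}.

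The first result beyond curves is due to Bauer, Maor and Wirth \cite{BMW}, who proved completeness of mean curvature weighted metrics of order at least three on closed surfaces in Euclidean space. They conjectured an analogue for closed manifolds of every dimension, and asked whether the weights are needed.

Many shapes of interest, such as faces, surface patches and solid bodies, have a boundary. To our knowledge no complete invariant Sobolev metric was known for such shapes in any dimension $m\ge2$. We show that neither of the known remedies, global coefficients or curvature weights, works for them, and we determine what has to be added.

\subsection{Main Result}
Let $M$ be a compact connected manifold of dimension $m\ge2$ with nonempty boundary. Let $(\N,\bar g)$ be a complete Riemannian manifold, and fix a closed isometric embedding $\iota:\N\to\RR^d$, which exists by \cite{Mul}. For an integer $k>\frac m2+1$ put
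\[
\I^k=\I^k(M,\N)=\{f\in H^k(M,\N): df_x \text{ is injective for all }x\in M\}.
\]
Tangent vectors at $f$ are vector fields $h$ along $f$. Norms, covariant derivatives and integrals refer to $g=f^*\bar g$ and $\bar g$. Let $H$ and $H_\pl$ be the mean curvature vectors of $\iota\circ f$ and $\iota\circ f|_{\pl M}$, and set $\omega=(1+|H|^2)^{1/2}$ and $\omega_\pl=(1+|H_\pl|^2)^{1/2}$. For an integer $0\le l\le k-1$ we consider the metric
\begin{equation}\label{eq:weighted}
G_f(h,h)=\int_M|h|^2+\sum_{j=1}^k\int_M\omega^{2(k-j)}|\nabla^jh|^2
+\sum_{j=1}^{l}\int_{\pl M}\omega_\pl^{2(l-j)}|\nabla^jh|^2 .
\end{equation}
In the boundary integrals $\nabla^jh$ is the full derivative on $M$, normal directions included. We call $l$ the \emph{boundary order}.

For $m=2$ we also consider two metrics without curvature weights. Let $\Gamma_i$ be the components of $\pl M$, with lengths $\ell_i$, and let $\ell=\sum_i\ell_i$. The \emph{scale invariant} metric is
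\begin{equation}\label{eq:scale}
G_f(h,h)=\sum_{j=0}^k\ell^{2j-4}\int_M|\nabla^jh|^2+\sum_i\sum_{j=1}^l\ell_i^{2j-3}\int_{\Gamma_i}|\nabla^jh|^2 .
\end{equation}
With $s$ denoting arc length on $\pl M$, the \emph{constant coefficient} metric is
\begin{equation}\label{eq:constant}
G_f(h,h)=\sum_{j=0}^k\int_M|\nabla^jh|^2+\sum_{j=0}^l\int_{\pl M}|\nabla^jh|^2+\int_{\pl M}|\nabla_{\pl_s}^2h|^2 .
\end{equation}
Each term in these metrics may be multiplied by a positive constant. We say that $\N$ has \emph{bounded geometry} if its sectional curvature is bounded and its injectivity radius is positive.

\begin{thm*}[Main Theorem]
Let $k>\frac m2+1$ and $0\le l\le k-1$. Let $G$ be the metric \eqref{eq:weighted}. Alternatively, let $m=2$, let $\N$ have bounded geometry, and let $G$ be \eqref{eq:scale} or \eqref{eq:constant}. If $l\ge\frac{m+1}2$, then:
\begin{enumerate}
\item $(\I^k,\dist^G)$ is metrically complete.
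\item Every geodesic of $(\I^k,G)$ exists for all time.
\item Each pair of points in a connected component of $\I^k$ is joined by a minimizing geodesic.
\item A geodesic with smooth initial data is smooth on $\RR\times M$, up to the boundary.
\end{enumerate}
If $l<\frac{m+1}2$, then no connected component of $(\I^k,\dist^G)$ is complete.
\end{thm*}

The choice $l=k-1$ is always in the complete range. Thus complete metrics exist at every integer order for which $H^k$ embeds in $C^1$. For odd $m$ the endpoint $l=\frac{m+1}2$ is included, although the boundary norm then fails to control $\sup|\nabla h|$. This endpoint is unavoidable at the lowest order, for example for third order metrics on solids in $\RR^3$. Item (3) needs its own proof, since the Hopf--Rinow theorem fails in infinite dimensions \cite{Atk}.

\subsection{Further contributions of the article}
\begin{itemize}
\item {\bf A criterion on first derivatives:}
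Theorem~\ref{thm:criterion} reduces (1)--(4), in every dimension and for every complete target, to control of the $H^k$ norm together with the bound $\|\nabla h\|_{L^q}\le Cq\|h\|_G$ on metric balls.

\item {\bf Local failure of completeness:}
A manifold with boundary can be pinched along a single arc in finite length, while its volume stays bounded below and its boundary remains a smooth immersion (Theorem~\ref{thm:pinch}). For open curves such local failures are impossible \cite[Theorem~6.3]{BMM}.

\item {\bf Geodesic incompleteness:}
Without boundary terms, constant coefficient metrics on immersed balls in $\RR^d$ have geodesics that break down in finite time (Proposition~\ref{prop:ball}). For $m=1$ this answers \cite[Question~6.5]{BMM} in the negative for Euclidean targets.

\item {\bf An isoperimetric estimate:}
Along a path of surfaces, three derivatives of the velocity in $L^2$ and its gradient on the boundary control the Sobolev constant of the induced metric (Lemma~\ref{lem:iso}). No bound on curvature is used.
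\end{itemize}
The proofs of (1)--(4) for \eqref{eq:weighted} and \eqref{eq:constant} also apply when $\pl M=\emptyset$. We do not decide whether the curvature weights can be removed for $m\ge3$, and we do not treat fractional orders.

\subsection{Main ideas in the proof and structure of the article}
The overall scheme is that of \cite{Bru,BMM,BMW}: on each metric ball we compare $G$ with the flat $H^k$ metric and keep the immersions away from degeneracy. Sections~\ref{sec:spaces} and~\ref{sec:metrics} set up the spaces and metrics, and Section~\ref{sec:estimates} contains the estimates.

\paragraph{{\bf Metric and geodesic completeness}}
The logarithm of the bi-Lipschitz distortion $\Lambda$ of $g$ grows at most at the rate $\|\nabla h\|_{L^\infty}$. Linear growth of the $L^q$ norms gives $\|\nabla h\|_{L^\infty}\le C\log\Lambda\,\|h\|_G$, which is enough to bound $\Lambda$. This use of a logarithmic loss goes back to Yudovich \cite{Yud} and Brezis--Gallouet \cite{BG}. For \eqref{eq:weighted} the $L^q$ bounds come from the Michael--Simon inequality, first on $\pl M$ and then on $M$. That inequality was used to obtain uniform Sobolev constants in \cite{Man}, and for completeness in \cite{BMW}. The argument is carried out in Section~\ref{sec:complete}.

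\paragraph{{\bf Removing the weights}}
For surfaces we differentiate an isoperimetric quantity at an optimal region, as Hamilton \cite{Ham} and Andrews--Bryan \cite{AB} did for the Ricci flow. Reparametrization invariance allows us to replace $\nabla h$ in this derivative by $\nabla^2h$ times the diameter of the region. The reparametrization has to preserve $\pl M$, which we arrange by truncating $\nabla h$ above its boundary values. This is done in Appendix~\ref{app:iso}.

\paragraph{{\bf Regularity and incompleteness}}
The no-loss-no-gain argument of Ebin and Marsden \cite{EM} gives only derivatives tangent to $\pl M$. In Appendix~\ref{app:smooth} we recover the normal ones from the geodesic equation. The incompleteness results are proved in Section~\ref{sec:incomplete}.

\section{Spaces of manifold valued immersions}\label{sec:spaces}
We identify $f$ with $u=\iota\circ f$ and $h$ with $v=\iota_*h$. Since $H^k\subset C^1$, the set $H^k(M,\N)$ is a closed Hilbert submanifold of $H^k(M,\RR^d)$, and $\I^k$ is open in it. Mollifying and projecting to $\N$ shows that smooth immersions are dense. In the same way, a path in $\I^k$ can be approximated by \emph{smooth paths}, meaning elements of $C^\infty([0,1]\times M,\N)$, keeping its initial point if that point is smooth.

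Fix a smooth Riemannian metric $g_0$ on $M$, with connection $D$ and volume $\vol_0$. Flat Sobolev norms of $u$ and $v$ refer to $g_0$. Let $\Lambda=\Lambda(f)$ be the least number $\Lambda\ge e$ such that $\Lambda^{-2}g_0\le g\le\Lambda^2g_0$, and set
\[
\K_C=\{f\in\I^k:\|u\|_{H^k}\le C,\ \Lambda(f)\le C\}.
\]
The embedding $H^k\subset C^1$ is compact. Hence $\K_C$ is weakly sequentially closed in $H^k(M,\RR^d)$. The $1$-jets of its elements lie in a compact set of injective jets.

\begin{defn}
A \emph{monomial} is an expression
\[
c(x,u,Du)\,D^{a_1}u\cdots D^{a_r}u\,D^bv,\qquad a_i\ge2,\ b\ge0,
\]
where the tensorial coefficient $c$ is smooth on the set of injective $1$-jets. Its \emph{weight} is $\sum_i(a_i-1)+\max\{b-1,0\}$. An \emph{operator of weight at most $n$} is a finite sum $A_fv$ of monomials of weight at most $n$. Expressions without $v$ are given a weight in the same way.
\end{defn}

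Applying $D$ raises the weight by at most one. We use the Gagliardo--Nirenberg inequality \cite{Nir} in the form
\begin{equation}\label{eq:GN}
\|D^iU\|_{L^{2(k-1)/i}}\le C\|U\|_{L^\infty}^{1-\frac i{k-1}}\|U\|_{H^{k-1}}^{\frac i{k-1}},\qquad 1\le i\le k-1 .
\end{equation}

\begin{lem}\label{lem:operators}
Let $A$ be an operator of weight at most $k-1$.
\begin{enumerate}
\item The map $f\mapsto A_f$ is smooth from $\I^k$ to $L(H^k,L^2(M))$, and it is bounded on each $\K_C$.
\item If $f_n\in\K_C$ and $u_n\rightharpoonup u$ in $H^k$, then $A_{f_n}^*\phi\to A_f^*\phi$ in norm for every $\phi\in L^2(M)$.
\end{enumerate}
If the weight is at most $k-2$, the same holds with $L^2(\pl M)$ in place of $L^2(M)$.
\end{lem}

\begin{proof}
The map $f\mapsto c(x,u,Du)\in C^0$ is smooth. By \eqref{eq:GN} for $U=Du$ and $U=Dv$, and by H\"older's inequality, the remaining factors of a monomial form a bounded multilinear map from $H^k$ to $L^2$. This proves (1).

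Suppose that also $v_n\rightharpoonup v$ in $H^k$. We claim that $A_{f_n}v_n\rightharpoonup A_fv$ in $L^2$. If a monomial has a factor of order $k$, then its other factors have order at most one and converge uniformly, so the claim holds for it. Otherwise all its factors converge in measure, and the claim follows from boundedness in $L^2$.

If (2) failed, there would be unit vectors $v_n$ with $\langle\phi,(A_{f_n}-A_f)v_n\rangle\ge\e$ along a subsequence. Passing to a weak limit of the $v_n$ contradicts the claim.

If the weight is at most $k-2$, these arguments apply to $A$ and to $DA$. Then $A$ takes values in $H^1(M)$, and we compose with the trace.
\end{proof}

\section{Reparametrization invariant Sobolev metrics}\label{sec:metrics}
The following class contains all metrics in the Main Theorem. As before, $\ell_i$ denotes the volume of the $i$-th component of $\pl M$.

\begin{defn}\label{def:local}
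A metric $G$ on $\I^k$ is \emph{of Sobolev type} if it is invariant under smooth diffeomorphisms of $M$ and is a finite sum of terms
\[
a\int_M|A_fv|^2\vol_0\qquad\text{and}\qquad b\int_{\pl M}|B_fv|^2\vol_0 .
\]
Here $A$ has weight at most $k-1$, $B$ has weight at most $k-2$, and $a,b$ are smooth positive functions of the $\ell_i$. We require that for each $j=0,\dots,k$ one of the terms is $a\int_M|\nabla^jh|^2$.
\end{defn}

\begin{lem}
Metrics of Sobolev type are smooth. The metrics \eqref{eq:weighted}--\eqref{eq:constant} are of Sobolev type.
\end{lem}

\begin{proof}
Smoothness follows from Lemma~\ref{lem:operators}.

The tensor $\nabla h$ is the projection of $Dv$ to $T\N$, and the difference between the connections of $g$ and $g_0$ has weight one. By induction, $\nabla^jh$ has weight at most $j-1$ for $j\ge1$. The vector $H$ has weight one. So does $H_\pl$, once it is extended to a collar using the level sets of a collar function.

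After expanding $(1+|H|^2)^{k-j}$, the interior terms of \eqref{eq:weighted} are squares of the tensors $H^{\otimes i}\otimes\nabla^jh$ with $i\le k-j$. These have weight at most $k-1$. In the same way the boundary terms have weight at most $l-1\le k-2$, and $\nabla^2_{\pl_s}h$ has weight $1\le k-2$. Passing from the norms and volumes of $g$ to those of $g_0$ changes only the coefficients $c$.
\end{proof}

Throughout we write
\[
F_j=|\nabla^jh|,\qquad \|h\|_k^2=\sum_{j=0}^k\int_MF_j^2 .
\]
For smooth $f$ and $h$, the function $F_j$ is Lipschitz and $|dF_j|\le F_{j+1}$. Along a smooth path with velocity $h$,
\begin{equation}\label{eq:variation}
\tfrac12\pl_tg(X,X)=\bar g(\nabla_Xh,df\,X).
\end{equation}
Consequently $\log\Lambda$ is Lipschitz in $t$, and
\begin{equation}\label{eq:rates}
|\pl_t\log\Lambda|\le\|F_1\|_{L^\infty},\qquad |\pl_t\Vol(M)|\le m\int_MF_1,\qquad |\pl_t\ell_i|\le m\int_{\Gamma_i}F_1 .
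\end{equation}

\section{Estimates}\label{sec:estimates}
In this section $f$ and $h$ are smooth. We first give estimates whose constants are allowed to depend on $\Lambda$, and then estimates that do not involve $\Lambda$. Put $p_j=2(k-1)/(j-1)$ for $2\le j\le k$, and $p_1=\infty$. Since $p_2>m$, the number $\gamma=1-m/p_2$ is positive.

\begin{lem}[Logarithmic estimate]\label{lem:log}
Let $\kappa=\frac m2+k$. There is $C=C(M,g_0,k)$ such that
\begin{equation}\label{eq:crude}
\|F_0\|_{L^\infty}+\|F_1\|_{C^{0,\gamma}(g_0)}+\sum_{j=2}^k\|F_j\|_{L^{p_j}(\vol_0)}\le C\Lambda^\kappa\|h\|_k
\end{equation}
and
\begin{equation}\label{eq:log}
\|F_1\|_{L^\infty}\le C\big(\|F_1\|_{L^q(M,g)}+\|h\|_k\big),\qquad q=2\log\Lambda .
\end{equation}
\end{lem}

\begin{proof}
We have $\|F_j\|_{L^2(\vol_0)}\le\Lambda^{m/2}\|h\|_k$ and $|dF_j|_{g_0}\le\Lambda F_{j+1}$. Moreover $p_k=2$, and $1/p_{j+1}-1/p_j=1/(2k-2)<1/m$. So \eqref{eq:crude} follows from the Sobolev and Morrey inequalities on $(M,g_0)$, by descending induction on $j$.

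For $0<\delta\le1$, compare $F_1(x)$ with its $\vol_0$-average over the $g_0$-ball of radius $\delta$ around $x$. By H\"older's inequality and \eqref{eq:crude},
\[
F_1(x)\le(C\delta^{-m}\Lambda^m)^{1/q}\|F_1\|_{L^q(M,g)}+C\delta^\gamma\Lambda^\kappa\|h\|_k .
\]
Choose $\delta=\Lambda^{-\kappa/\gamma}$ and note that $\Lambda^{1/q}=e^{1/2}$.
\end{proof}

\begin{lem}[Comparison with the flat norm]\label{lem:flat}
If $\Lambda(f)\le C_1$ and $|u|\le C_1$, then
\[
\|v\|_{H^k}\le C(1+\|u\|_{H^k})\|h\|_k,
\]
where $C$ depends on $f$ only through $C_1$.
\end{lem}

\begin{proof}
We regard $\nabla^bh$ as an $\RR^d$-valued tensor. Then $Dv=\nabla h+P_0h$, and $D\nabla^bh=\nabla^{b+1}h+P_b\nabla^bh$ for $b\ge1$. Here $P_0$ has weight zero and $P_b$ has weight at most one. Induction gives, for $1\le j\le k$,
\[
D^jv=\sum_{b=0}^jP_{j,b}\nabla^bh,
\]
where $P_{j,b}$ depends only on $u$ and has weight at most $j-\max\{b,1\}$.

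By \eqref{eq:GN}, a product of weight $n\le k-1$ has $L^{2(k-1)/n}$ norm at most $C(1+\|u\|_{H^k})^{n/(k-1)}$. For $b\ge1$ and $n\le k-b$ we have $\frac n{2(k-1)}+\frac1{p_b}\le\frac12$. For $b=0$ we use $h\in L^\infty$. The assertion now follows from H\"older's inequality and \eqref{eq:crude}.
\end{proof}

By density, Lemma~\ref{lem:flat} extends to all $f\in\I^k$ and all tangent vectors. The volumes $\ell_i$ are bounded above and away from zero on $\K_C$. Together with Lemma~\ref{lem:operators} this gives:

\begin{cor}\label{cor:strong}
A metric of Sobolev type is uniformly equivalent to the flat $H^k$ metric on each $\K_C$. In particular it is a strong metric.
\end{cor}

In the next lemma exponents smaller than one are allowed.

\begin{lem}[Sobolev step]\label{lem:step}
Let $\Sigma$ be a compact Riemannian manifold of dimension $n\ge2$, and let $\varpi\ge0$ be continuous. Suppose that, for some $K\ge1$ and all Lipschitz $\phi\ge0$,
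\begin{equation}\label{eq:MS}
\|\phi\|_{L^{n/(n-1)}(\Sigma)}\le K\Big(\int_\Sigma\big(|d\phi|+\varpi\phi\big)+\int_{\pl\Sigma}\phi\Big).
\end{equation}
Let $q\ge\frac n{n-1}$ and $a\ge1$, and put $\frac1p=\frac1q+\frac1n$, $\frac1r=\frac1q+\frac an$ and $s=q\frac{n-1}n$. Then every Lipschitz $F\ge0$ satisfies
\[
\|F\|_{L^q}\le C(K,a)\big(q\|dF\|_{L^p}+\|\varpi^aF\|_{L^r}+\|F\|_{L^s(\pl\Sigma)}\big).
\]
If \eqref{eq:MS} holds without the boundary term, so does the conclusion.
\end{lem}

\begin{proof}
Put $X=\|F\|_{L^q}$ and $Z=\|F\|_{L^s(\pl\Sigma)}$. Take $\phi=F^s$. Since $\frac{s-1}q+\frac1p=1$,
\[
X^s\le K\big(X^{s-1}(s\|dF\|_{L^p}+\|\varpi F\|_{L^p})+Z^s\big).
\]
One of the two summands on the right is at least $X^s/2$. Hence
\[
X\le2K\big(s\|dF\|_{L^p}+\|\varpi F\|_{L^p}+Z\big).
\]
By H\"older's inequality, $\|\varpi F\|_{L^p}\le\|\varpi^aF\|_{L^r}^{1/a}X^{1-1/a}$. Young's inequality absorbs the power of $X$.
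\end{proof}

The Michael--Simon inequality \cite{MS} states that \eqref{eq:MS} holds for every immersion of $\Sigma$ into Euclidean space, with $K=K(n)$ and $\varpi$ the length of the mean curvature vector. The version with boundary follows from the compactly supported one by multiplying $\phi$ by $\min\{1,\dist(\cdot,\pl\Sigma)/\e\}$ and letting $\e\to0$. For surfaces we have the following substitute, which involves no curvature.

\begin{lem}[Isoperimetric estimate]\label{lem:iso}
Let $m=2$ and let $\N$ have bounded geometry. Let $f(t)$, $t\in[0,1]$, be a smooth path with velocity $h$ such that
\[
\int_0^1\Big(\|h\|_3+\sup_{\pl M}|\nabla h|\Big)\ud t\le R .
\]
Then there is $K=K(f(0),\N,R)$ such that, for every $t$ and every Lipschitz $\phi\ge0$,
\[
\|\phi\|_{L^2(M,g(t))}\le K\int_M\big(|d\phi|+\phi\big).
\]
\end{lem}

\begin{proof}
See Appendix~\ref{app:iso}.
\end{proof}

\section{Metric and geodesic completeness}\label{sec:complete}
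The positive part of the Main Theorem is the combination of the next two results.

\begin{thm}\label{thm:criterion}
Let $G$ be of Sobolev type on $\I^k$. Suppose that for each metric ball there is a constant $C$ such that, for all smooth $f$ in the ball and all smooth $h$,
\begin{align}
\|h\|_k&\le C\|h\|_{G},\label{eq:A1}\\
\|\nabla h\|_{L^q(M)}&\le Cq\|h\|_G\qquad\text{for all }q\ge2.\label{eq:A2}
\end{align}
Then conclusions (1)--(4) of the Main Theorem hold.
\end{thm}

\begin{thm}\label{thm:examples}
Let $\frac{m+1}2\le l\le k-1$. Then \eqref{eq:A1} and \eqref{eq:A2} hold in the following cases:
\begin{enumerate}
\item \textbf{Curvature weighted case:} $G$ is \eqref{eq:weighted}.
\item \textbf{Unweighted case:} $m=2$, $\N$ has bounded geometry, and $G$ is \eqref{eq:scale} or \eqref{eq:constant}.
\end{enumerate}
\end{thm}

Every ball is contained in a ball $B(f_0,r)$ with smooth center. Each point of $B(f_0,r)$ is an $H^k$-limit of endpoints of smooth paths that start at $f_0$ and have length less than $r$. So to bound a continuous quantity on balls, it suffices to bound it along such paths. In this section constants may depend on $f_0$ and $r$.

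\subsection{Proof of Theorem~\ref{thm:criterion}: metric and geodesic completeness}\label{sec:balls}
Consider a smooth path from $f_0$ of length less than $r$. By \eqref{eq:rates} and \eqref{eq:log}, together with the hypotheses for $q=2\log\Lambda$,
\[
|\pl_t\log\Lambda|\le C\log\Lambda\,\|h\|_G .
\]
Thus $\Lambda$ is bounded by Gronwall's inequality. Now \eqref{eq:crude} gives $\|h\|_{L^\infty}\le C\|h\|_G$, so $|u|$ is bounded. Lemma~\ref{lem:flat} then gives
\[
\|\pl_tu\|_{H^k}\le C(1+\|u\|_{H^k})\|h\|_G,
\]
and a second use of Gronwall's inequality bounds $\|u\|_{H^k}$. Hence
\begin{equation}\label{eq:ballinK}
\text{every metric ball is contained in some }\K_C .
\end{equation}

Let $(f_n)$ be a Cauchy sequence. Almost minimizing paths between its terms lie in a fixed ball. By \eqref{eq:ballinK} and Corollary~\ref{cor:strong},
\[
\|u_n-u_{n'}\|_{H^k}\le C\dist^G(f_n,f_{n'}).
\]
So the sequence converges in $H^k$ to an element of $\K_C\subset\I^k$. The distance of a strong metric induces the manifold topology \cite[VII, Proposition~6.1]{Lang}, and this proves (1). For strong metrics, (1) implies (2) \cite[VIII, Proposition~6.5]{Lang}.

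\subsection{Proof of Theorem~\ref{thm:examples}}

\noindent\textbf{Curvature weighted case.}
Condition \eqref{eq:A1} holds because $\omega\ge1$. Since $l\ge2$, \eqref{eq:rates} shows that $\Vol(M)^{1/2}$ and $\Vol(\pl M)^{1/2}$ are Lipschitz for $G$, hence bounded on balls. By H\"older's inequality we may therefore lower integrability exponents at the cost of a constant. We normalize $\|h\|_G=1$.

We first prove, with $n=m-1$,
\begin{equation}\label{eq:bdrychain}
\|F_j\|_{L^{n/(j-1)}(\pl M)}\le C\quad(2\le j\le l),\qquad \|F_1\|_{L^q(\pl M)}\le Cq\quad(q\ge2).
\end{equation}
If $n/(j-1)\le2$, the first bound follows from the $L^2$ bound in $G$. This covers $j=l$, because $l\ge\frac{m+1}2$.

For the remaining $j\ge2$ we have $n\ge2$, and we use descending induction. Apply Lemma~\ref{lem:step} on the closed manifold $\pl M$, with $\varpi=\omega_\pl$, $q=n/(j-1)$ and $a=l-j$. Then $p=n/j$, so the gradient term is bounded by the estimate for $F_{j+1}$. Also $1/r=(l-1)/n\ge1/2$, so the weighted term is at most $C\|\omega_\pl^{l-j}F_j\|_{L^2(\pl M)}\le C$.

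For $F_1$ and $n\ge2$, apply the lemma with any $q\ge2$ and $a=l-1$. Then $p<n$ and $r<2$, and the second bound follows. If $n=1$, each $\Gamma_i$ has total curvature at least $2\pi$ in $\RR^d$ by Fenchel's theorem. Therefore
\[
\sup_{\Gamma_i}F_1\le\min_{\Gamma_i}F_1+\int_{\Gamma_i}F_2\le\int_{\Gamma_i}(\omega_\pl F_1+F_2)\le C .
\]
This proves \eqref{eq:bdrychain}.

Next we prove $\|F_j\|_{L^{m/(j-1)}(M)}\le C$ for $2\le j\le k$. This is immediate if $m/(j-1)\le2$, which covers $j=k$. Otherwise $j\le\frac{m+1}2\le l$. We apply Lemma~\ref{lem:step} on $M$, with $\varpi=\omega$, $q=m/(j-1)$ and $a=k-j$. The two interior terms are bounded as above, since $p=m/j$ and $1/r=(k-1)/m>1/2$. The boundary exponent is $s=(m-1)/(j-1)$, so \eqref{eq:bdrychain} bounds the last term.

Finally, for $q\ge2$ and $a=k-1$, the lemma gives
\[
\|F_1\|_{L^q(M)}\le C\big(q\|F_2\|_{L^m(M)}+\|\omega^{k-1}F_1\|_{L^2(M)}+\|F_1\|_{L^q(\pl M)}\big)\le Cq .
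\]

\noindent\textbf{Unweighted case.}
Here $l\ge2$, and on each boundary component
\begin{equation}\label{eq:supbdry}
\sup_{\Gamma_i}F_1\le\ell_i^{-1/2}\|F_1\|_{L^2(\Gamma_i)}+\ell_i^{1/2}\|F_2\|_{L^2(\Gamma_i)} .
\end{equation}
For \eqref{eq:scale} the right side is at most $\sqrt2\|h\|_G$. So $\log\ell_i$ is Lipschitz by \eqref{eq:rates}.

For \eqref{eq:constant} we use the following estimate \cite[Lemma~4.2]{BMM}, valid along every closed immersed curve of length $\ell_i$ in a manifold of bounded geometry:
\[
\|\nabla_{\pl_s}h\|_{L^2}^2\le C(\N)\min\{1,\ell_i^2\}\big(\|h\|_{L^2}^2+\|\nabla_{\pl_s}^2h\|_{L^2}^2\big).
\]
It gives $|\pl_t\ell_i|\le\ell_i^{1/2}\|\nabla_{\pl_s}h\|_{L^2(\Gamma_i)}\le C\ell_i\|h\|_G$.

In both cases, then, the $\ell_i$ are bounded above and away from zero on balls. Together with \eqref{eq:supbdry} this yields
\[
\|h\|_k+\sup_{\pl M}F_1\le C\|h\|_G
\]
on balls. In particular \eqref{eq:A1} holds, and the area is bounded by \eqref{eq:rates}.

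By Lemma~\ref{lem:iso}, inequality \eqref{eq:MS} holds on $M$ uniformly on the ball, with $\varpi=1$ and without boundary term. Lemma~\ref{lem:step} with $a=1$ gives
\[
\|F_1\|_{L^q}\le C\big(q\|F_2\|_{L^2}+\|F_1\|_{L^2}\big),
\]
which implies \eqref{eq:A2}.\qed

\subsection{Proof of Theorem~\ref{thm:criterion}: existence of minimizing geodesics}
As in \cite{Bru,BMM,BMW} we use the direct method. Let $f_n(t)$ be paths between the two given points whose energies $E(f_n)=\int_0^1\|\pl_tf_n\|_G^2\ud t$ tend to the squared distance.

These paths lie in one ball, hence in one set $\K_C$. By Corollary~\ref{cor:strong} they are bounded in $H^1([0,1],H^k(M,\RR^d))$. A subsequence converges weakly in this space to a path $u$. For every $t$ we have $u_n(t)\rightharpoonup u(t)$ in $H^k$. So $u$ is a path in $\K_C$ with the given endpoints.

Consider a term $a\int_M|Av|^2\vol_0$ of $G$, and put $T_n(t)=\sqrt a\,A$, evaluated at $f_n(t)$. Define $T(t)$ in the same way at the limit path. The volumes $\ell_i$ converge for every $t$. By Lemma~\ref{lem:operators} and dominated convergence,
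\[
T_n^*\phi\to T^*\phi\quad\text{in }L^2([0,1],H^k)\qquad\text{for all }\phi\in L^2([0,1],L^2(M)).
\]
Since $\pl_tu_n\rightharpoonup\pl_tu$ in $L^2([0,1],H^k)$, it follows that $T_n\pl_tu_n\rightharpoonup T\pl_tu$ in $L^2([0,1]\times M)$. The boundary terms are treated in the same way.

Weak lower semicontinuity of the norm gives $E(u)\le\liminf E(f_n)$. So $u$ minimizes length and has constant speed. For a smooth strong metric such a path is a geodesic \cite[VIII, \S6]{Lang}. This proves (3).

\subsection{Geodesic completeness in the smooth category}
Conclusion (4) follows from (2) and the next proposition, which is proved in Appendix~\ref{app:smooth}. This completes the proof of Theorem~\ref{thm:criterion}.

\begin{prop}\label{prop:smooth}
Let $G$ be of Sobolev type, and let $f:J\to\I^k$ be a geodesic on an open interval containing $0$. If $f(0)$ and $\pl_tf(0)$ are smooth on $M$, then $f\in C^\infty(J\times M,\N)$.
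\end{prop}

\section{Incompleteness below the critical boundary order}\label{sec:incomplete}
The following construction proves the negative part of the Main Theorem.

\begin{thm}\label{thm:pinch}
Let $l<\frac{m+1}2$ and $l\le k-1$. Every component of $\I^k$ contains a path $f_\e$, $\e\in(0,1]$, which extends smoothly to $[0,1]\times M$ and has the following properties.
\begin{enumerate}
\item The limit $f_0$ is not an immersion, but $f_0|_{\pl M}$ is.
\item The volume of $f_\e$ is bounded above and away from zero. The second fundamental form of $\iota\circ f_\e$ and each of its covariant derivatives are bounded.
\item With $h=\pl_\e f_\e$,
\[
\int_0^1\Big(\sum_{j=0}^k\int_M|\nabla^jh|^2+\sum_{j=0}^l\int_{\pl M}|\nabla^jh|^2\Big)^{1/2}\ud\e<\infty .
\]
\end{enumerate}
\end{thm}

The path therefore has finite length for \eqref{eq:weighted}--\eqref{eq:constant}. It cannot converge in $\dist^G$, because that would force convergence in $C^1$ to an immersion. The same conclusion holds for arbitrary continuous positive coefficients depending on the volume, on the boundary immersion, or on the curvature of $f$. It also persists after adding any continuous Riemannian metric on the space of immersions of $\pl M$.

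\begin{proof}
Since $m\ge2$ and $k\ge3$, we may assume $l\ge1$. Let $f$ be a smooth immersion in the given component. Choose an embedded arc that meets $\pl M$ transversally, exactly at its two ends. It has a neighborhood with coordinates $(x,y)\in B^{m-1}\times[0,1]$ in which $\pl M=\{y=0\}\cup\{y=1\}$.

Let $n=k+m$. Let $\chi:B^{m-1}\to[0,1]$ be smooth and compactly supported, with $\chi=1$ for $|x|\le\frac12$. Put
\[
w_\e=1-\chi+\tfrac12\chi\,(\e+|x|^{2n}),\qquad \varphi_\e(x,y)=(x,w_\e(x)y),
\]
and extend $\varphi_\e$ by the identity. For $\e>0$ this is an embedding of $M$ into itself, isotopic through embeddings to the identity. Set $f_\e=f\circ\varphi_\e$.

We have $df_0(\pl_y)=0$ on $\{x=0\}$, while the two boundary sheets $f(x,0)$ and $f(x,w_\e(x))$ are immersed for all $\e\in[0,1]$. This gives (1). The geometry of $f_\e$ is that of $f$ restricted to $\varphi_\e(M)$, which gives (2).

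The velocity is $h=(df\,X)\circ\varphi_\e$, where $X=\frac{\chi y}{2w_\e}\pl_y$ on $\{0\le y\le w_\e\}$. As $f$ is fixed,
\[
|\nabla^jh|\le C\sum_{i\le j}|\pl^iX|\circ\varphi_\e .
\]
For $|x|\ge\frac12$ these derivatives are bounded. For $|x|\le\frac12$ and $i\le k$ we have $|\pl^iw_\e|\le Cw_\e^{1-i/2n}$, and hence $|\pl^i(1/w_\e)|\le Cw_\e^{-1-i/2n}$. Using $y\le w_\e$ we get
\[
|\nabla^jh|\le Cw_\e^{-1-\frac{j-1}{2n}},\qquad 0\le j\le k .
\]
The interior integrals are therefore at most
\[
C+C\int_{|x|\le1/2}w_\e^{-1-\frac{k-1}n}\ud x\le C\e^{-1-\frac{k-1}n}.
\]
Substituting $x=\e^{1/2n}x'$, the boundary integrals are at most
\[
C+C\int_{\RR^{m-1}}(\e+|x|^{2n})^{-2-\frac{l-1}n}\ud x\le C+C\e^{-2+\frac{m+1-2l}{2n}} .
\]
Both exponents of $\e$ exceed $-2$, and (3) follows.
\end{proof}

Without boundary terms, geodesics themselves can break down. In the next statement we allow $m=1$.

\begin{prop}\label{prop:ball}
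Let $M$ be the closed unit ball in $\RR^m$, $1\le m\le d$. Let $G=\sum_{j=0}^ka_j\int_M|\nabla^jh|^2$, with constants $a_j\ge0$, be a strong metric on $\I^k(M,\RR^d)$. Then $G$ is geodesically incomplete.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the component of the inclusion in the set of immersions that are equivariant under $O(m)\times O(d-m)$. As a component of the fixed set of a group of isometries, $\mathcal S$ is totally geodesic. Each $f\in\mathcal S$ is a radial diffeomorphism onto a ball $B_R\subset\RR^m$, and $R$ is a smooth function on $\mathcal S$.

In terms of the radial field $\xi=h\circ f^{-1}$ we have $G_f(h,h)=\sum_ja_j\int_{B_R}|D^j\xi|^2$, and $dR(h)$ is the radial component of $\xi$ on $\pl B_R$. Hence $\|dR\|_G^{-1}$ is a smooth positive function $\rho(R)$ of $R$ alone. Testing with $\xi=x/R$ gives $\rho(R)\le CR^{(m-2)/2}$ for $R\le1$.

So $\beta=\int_0^R\rho$ is a finite, smooth, positive function on $\mathcal S$ whose gradient has length one. The integral curves of $-\grad\beta$ are therefore geodesics. By uniqueness, a geodesic with initial velocity $-\grad\beta$ remains such an integral curve for as long as it exists. Along it $\beta$ decreases at unit rate, so it exists only for a finite time.
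\end{proof}

The following question remains.

\begin{qn}
For $m\ge3$ and $\N=\RR^d$, can the curvature weights be omitted from \eqref{eq:weighted} if intrinsic Sobolev terms on $\pl M$ are added, as in \eqref{eq:constant}?
\end{qn}

\appendix

\section{Boundary regularity: proof of Proposition~\ref{prop:smooth}}\label{app:smooth}

\noindent\textbf{Step I: Tangential derivatives.}
Let $\varphi_s$, $s\in\RR^r$, be a composition of flows of smooth vector fields tangent to $\pl M$. By invariance, $f(t)\circ\varphi_s$ is the geodesic with initial data $(f(0),\pl_tf(0))\circ\varphi_s$. These data depend smoothly on $s$. Hence $(t,s)\mapsto u(t)\circ\varphi_s$ is smooth with values in $H^k$. This is the argument of \cite{EM}.

Taking cut-off coordinate fields, we see that $f$ is smooth on $J\times(M\setminus\pl M)$. In a boundary chart with coordinates $(x,y)$, $0\le y\le\delta$, we see that $u$ is a smooth function of $(t,x)$ with values in $H^k([0,\delta])$.

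\noindent\textbf{Step II: The equation for the top normal derivative.}
Each time in $J$ has a neighborhood $J'$ on which finitely many boundary charts, covering $\pl M$, are mapped into charts of $\N$. Since $J$ is connected, it suffices to show the following: if $(f,\pl_tf)$ is smooth at one time $t_0\in J'$, then $f$ is smooth on $J'\times M$.

Let $\xi$ denote $f$ in such charts, and put $z=\pl_y^k\xi$. We call \emph{lower terms} all derivatives of $\xi$ in $(t,x,y)$ with at most $k-1$ derivatives in $y$.

Variations supported in $\{y>0\}$ change neither the boundary integrals nor the $\ell_i$. So on $\{y>0\}$ the map $\xi$ solves the Euler--Lagrange equation of a density $L=\sum a(t)|Av|^2$, with $a(t)$ smooth.

A monomial of weight at most $k-1$ has at most one factor of order $k$. Therefore $L$ is a polynomial of degree at most two in $(z,z_t)$, whose coefficients are smooth functions of $(t,x,y)$ and of lower terms. The matrix $Q=\pl^2L/\pl z_t^2$ is positive definite up to $y=0$, because $G$ contains the term $a\int_M|\nabla^kh|^2$. The equation has the form
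\begin{equation}\label{eq:EL}
\sum_{j=0}^k(-\pl_y)^jE_j=0 .
\end{equation}
Each $E_j$ is a sum of $(t,x)$-derivatives of polynomials of the kind just described, and
\begin{equation}\label{eq:ODE}
E_k=\frac{\pl L}{\pl z}-\pl_t\frac{\pl L}{\pl z_t}=-Qz_{tt}+Q_1z_t+Q_0z+Q_2 ,
\end{equation}
where $Q$ and the $Q_i$ are smooth functions of $(t,x,y)$ and of lower terms.

\noindent\textbf{Step III: Induction.}
Let $\W^n$ be the space of smooth functions of $(t,x)$ with values in $W^{n,1}([0,\delta])$. For $n\ge1$ it is an algebra, and it is preserved by composition with smooth functions.

Suppose that $z\in\W^n$, which holds for $n=0$. Then the lower terms lie in $\W^{n+1}$. Also $E_j\in\W^n$ for all $j$. For $n=0$ this uses that $z$ is smooth with values in $L^2$, and that it occurs at most quadratically.

Integrate \eqref{eq:EL} $k$ times starting from $y=\delta$, where $\xi$ is smooth. This gives $E_k\in\W^{n+1}$. Now \eqref{eq:ODE} is a linear ordinary differential equation in $t$ for $z$, with parameter $x$. Its coefficients, its right side and $Q^{-1}$ lie in $\W^{n+1}$, and its data at $t_0$ are smooth. So it has a solution in $\W^{n+1}$. By uniqueness at each point with $y>0$, this solution is $z$.

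Thus $z\in\W^n$ for all $n$, and $\xi$ is smooth up to $y=0$.\qed

\section{Isoperimetric estimates: proof of Lemma~\ref{lem:iso}}\label{app:iso}
For a measurable set $E\subset M$, let $V(E)$ be its area and $P(E)$ its perimeter in the interior of $M$, both for $g(t)$. We use standard facts on sets of finite perimeter \cite{Mag}. Put
\[
a(t)=\|h\|_3+\sup_{\pl M}F_1 .
\]

\noindent\textbf{Step I: The isoperimetric quantity.}
Cover $M$ by charts into a half-plane in which $g(t)$ is within a factor $2$ of the Euclidean metric. A partition of unity gives
\[
V(E)^{1/2}\le C_0P(E)+C'V(E).
\]
Here $C_0\ge1$ is an absolute constant, while $C'$ may depend on the path. Define
\[
c(t)=\frac1{2C_0}\exp\Big(-4\int_0^ta\Big),\qquad
\Phi(t,E)=\frac{c(t)V(E)^{1/2}-P(E)}{V(E)^{3/4}},
\]
and let $\Theta(t)$ be the supremum of $\Phi(t,E)$ over all $E$ with $V(E)>0$. Note that $e^{-4R}/(2C_0)\le c\le\frac12$.

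Taking $E=M$ shows that $\Theta>0$. On the other hand $\Phi\le0$ for sets of small area, uniformly in $t$. So in the supremum we may restrict to sets whose area is bounded below and whose perimeter is bounded above. By compactness and lower semicontinuity the supremum is attained. Moreover $\Theta$ is Lipschitz in $t$, being a supremum of uniformly Lipschitz functions.

By definition,
\begin{equation}\label{eq:profile}
P(E)\ge I(V(E))\quad\text{for all }E,\qquad\text{where } I(V)=cV^{1/2}-\Theta V^{3/4}.
\end{equation}
Since $\Theta V^{3/4}\le\frac c2V^{1/2}+\frac{\Theta^2}{2c}V$, this gives $V^{1/2}\le\frac2cP+\frac{\Theta^2}{c^2}V$. By the coarea formula,
\begin{equation}\label{eq:SobTheta}
\|\phi\|_{L^2}\le\frac2c\int_M|d\phi|+\frac{\Theta^2}{c^2}\int_M\phi .
\end{equation}
It therefore suffices to bound $\Theta$. From now on $C$ depends only on $\N$ and $R$. Taking $\phi=F_2^2$ in \eqref{eq:SobTheta} gives
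\begin{equation}\label{eq:L4}
\|F_2\|_{L^4}\le C(1+\Theta)\,a .
\end{equation}

\noindent\textbf{Step II: Properties of an optimal region.}
Fix $t$ and a maximizer $\Omega$, identified with its set of density points. Write $V=V(\Omega)$, and let $\pl^*\Omega$ be the reduced boundary. Then $P(\Omega)=I(V)\ge0$, so
\begin{equation}\label{eq:size}
\Theta V^{1/4}\le c,\qquad P(\Omega)\le cV^{1/2},\qquad |I'(V)|\le\tfrac c2V^{-1/2}.
\end{equation}

Let $F\ge0$ be Lipschitz. Put $\nu(\tau)=V(\Omega\cap\{F>\tau\})$, and let $\mu(\tau)$ be the length of $\Omega\cap\{F=\tau\}$. Cut $\Omega$ along this level set and apply \eqref{eq:profile} to the two pieces. For almost every $\tau$ we obtain
\begin{align}
I(\nu)&\le P(\Omega;\{F>\tau\})+\mu,\label{eq:cut1}\\
I(V-\nu)&\le I(V)-P(\Omega;\{F>\tau\})+\mu .\label{eq:cut2}
\end{align}
We have $I(V)-I(V-\nu)\le cV^{-1/2}\nu$. Integrating \eqref{eq:cut2} in $\tau$ gives the trace inequality
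\begin{equation}\label{eq:trace}
\int_{\pl^*\Omega}F\le\int_\Omega|dF|+cV^{-1/2}\int_\Omega F .
\end{equation}

Next we bound the diameter of $\Omega$. Put $\theta=\nu/V$ and $d_\alpha=\theta^\alpha+(1-\theta)^\alpha-1$, which is nonnegative for $0<\alpha<1$. Adding \eqref{eq:cut1} and \eqref{eq:cut2}, and using \eqref{eq:size},
\begin{align*}
2\mu&\ge V^{1/2}\big(c\,d_{1/2}-\Theta V^{1/4}d_{3/4}\big)\ge cV^{1/2}(d_{1/2}-d_{3/4})\\
&\ge c\,(1-2^{-1/4})\min\{\nu,V-\nu\}^{1/2}.
\end{align*}
Take $F=\dist_g(x_0,\cdot)$ with $x_0\in\Omega$. Then $\nu$ is nonincreasing, $\nu<V$ for $\tau>0$, and
\[
-\nu'\ge\mu\ge\tfrac c{14}\min\{\nu,V-\nu\}^{1/2}\qquad\text{almost everywhere.}
\]
So $\nu$ vanishes for $\tau\ge28\sqrt2\,V^{1/2}/c$. Hence
\begin{equation}\label{eq:diam}
\dist_g(x_0,x)\le40\,V^{1/2}/c\le40/\Theta^2\qquad\text{for all }x\in\overline\Omega .
\end{equation}

\noindent\textbf{Step III: The first variation.}
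Let $t$ be a point at which $\Theta$ is differentiable. Since $\Phi(\cdot,\Omega)\le\Theta$, with equality at $t$,
\begin{equation}\label{eq:derivative}
\Theta'=\pl_t\Phi(t,\Omega)=-4acV^{-1/4}+\mathcal D(\sigma),\qquad\sigma=\tfrac12\pl_tg .
\end{equation}
Here, with $T$ the unit tangent of $\pl^*\Omega$,
\[
\mathcal D(\sigma)=V^{-3/4}\Big(I'(V)\int_\Omega\operatorname{tr}\sigma-\int_{\pl^*\Omega}\sigma(T,T)\Big).
\]
Let $|\sigma|$ denote the operator norm. By \eqref{eq:size}, every continuous symmetric tensor $\sigma$ satisfies
\begin{equation}\label{eq:Dbound}
|\mathcal D(\sigma)|\le V^{-3/4}\Big(\int_{\pl^*\Omega}|\sigma|+cV^{-1/2}\int_\Omega|\sigma|\Big).
\end{equation}
If $Y$ is a smooth vector field vanishing on $\pl M$, its flow deforms $\Omega$ through competitors. By maximality,
\begin{equation}\label{eq:stationary}
\mathcal D(\sym\nabla Y)=0 .
\end{equation}

\noindent\textbf{Step IV: Choice of the vector field.}
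By Hessian comparison there is $r_0>0$, less than half the injectivity radius, with the following property. For every $p\in\N$, the field $Z=\grad\frac12\dist_\N(p,\cdot)^2$ satisfies
\[
|Z|=\dist_\N(p,\cdot),\qquad |\nabla Z-\mathrm{id}|\le C|Z|^2
\]
on the closed ball of radius $r_0$ around $p$.

Suppose that $\Theta\ge\Theta_0:=\max\{1,(40/r_0)^{1/2}\}$. Then $V\le1$. By \eqref{eq:diam}, $f(\overline\Omega)$ lies in this ball for $p=f(x_0)$. Cut $Z$ off outside a slightly larger ball and put $\psi=Z\circ f$. On $\overline\Omega$ we have
\[
|\psi|\le CV^{1/2},\qquad|\nabla\psi-df|\le CV .
\]

If $a=0$, then $h=0$ and $\Theta'=0$. Otherwise, let $\eta:[0,\infty)\to[0,1]$ be a fixed smooth function with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[4,\infty)$. Set
\[
W=\eta(F_1^2/a^2)\,\nabla h .
\]
Then $W$ is smooth and vanishes on $\pl M$, and
\[
|W|\le F_1,\qquad|\nabla h-W|\le2a,\qquad|\nabla W|\le CF_2 .
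\]
Define $Y$ by $g(Y,X)=\bar g(W(X),\psi)$. Then
\[
g(\nabla_XY,X)=\bar g\big((\nabla_XW)(X),\psi\big)+\bar g\big(W(X),\nabla_X\psi\big).
\]
Comparing with \eqref{eq:variation}, we find $\sigma=\sym\nabla Y+\sigma_1+\sigma_2$, where $\sigma_1(X,X)=\bar g((\nabla h-W)(X),df\,X)$. On $\overline\Omega$,
\[
|\sigma_1|\le2a,\qquad|\sigma_2|\le C\big(V^{1/2}F_2+VF_1\big).
\]

\noindent\textbf{Step V: Conclusion.}
The term $\sym\nabla Y$ does not contribute, by \eqref{eq:stationary}. By \eqref{eq:Dbound} and \eqref{eq:size},
\[
|\mathcal D(\sigma_1)|\le4acV^{-1/4},
\]
and this is absorbed by the first term in \eqref{eq:derivative}. For $\sigma_2$ we use \eqref{eq:Dbound}, then \eqref{eq:trace} for $F_1$ and $F_2$, and $V\le1$:
\begin{align*}
|\mathcal D(\sigma_2)|&\le CV^{-3/4}\Big(\int_\Omega F_2+V^{1/2}\int_\Omega(F_1+F_3)\Big)\\
&\le C\big(\|F_2\|_{L^4}+\|F_1\|_{L^2}+\|F_3\|_{L^2}\big).
\end{align*}
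With \eqref{eq:L4} we conclude that
\[
\Theta'\le C(1+\Theta)\,a\qquad\text{almost everywhere on }\{\Theta\ge\Theta_0\}.
\]
By Gronwall's inequality,
\[
1+\Theta(t)\le\big(1+\max\{\Theta(0),\Theta_0\}\big)e^{CR}.
\]
The value $\Theta(0)$ depends only on $f(0)$. The lemma now follows from \eqref{eq:SobTheta}.\qed

\begin{thebibliography}{99}

\bibitem{AB} B.~Andrews and P.~Bryan. Curvature bounds by isoperimetric comparison for normalized Ricci flow on the two-sphere. \emph{Calc. Var. Partial Differential Equations} 39, 2010.

\bibitem{Atk} C.~J. Atkin. The Hopf--Rinow theorem is false in infinite dimensions. \emph{Bull. London Math. Soc.} 7, 1975.

\bibitem{BBCM} M.~Bauer, M.~Bruveris, N.~Charon and J.~M{\o}ller-Andersen. A relaxed approach for curve matching with elastic metrics. \emph{ESAIM Control Optim. Calc. Var.} 25, 2019.

\bibitem{BHM} M.~Bauer, P.~Harms and P.~W. Michor. Sobolev metrics on shape space of surfaces. \emph{J. Geom. Mech.} 3, 2011.

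\bibitem{BHeM} M.~Bauer, P.~Heslin and C.~Maor. Completeness and geodesic distance properties for fractional Sobolev metrics on spaces of immersed curves. arXiv:2312.17497.

\bibitem{BMM} M.~Bauer, C.~Maor and P.~W. Michor. Sobolev metrics on spaces of manifold valued curves. arXiv:2007.13315.

\bibitem{BMW} M.~Bauer, C.~Maor and B.~Wirth. Completeness of reparametrization-invariant Sobolev metrics on the space of surfaces. arXiv:2512.01566.

\bibitem{BG} H.~Brezis and T.~Gallouet. Nonlinear Schr\"odinger evolution equations. \emph{Nonlinear Anal.} 4, 1980.

\bibitem{Bru} M.~Bruveris. Completeness properties of Sobolev metrics on the space of curves. \emph{J. Geom. Mech.} 7, 2015.

\bibitem{BMM14} M.~Bruveris, P.~W. Michor and D.~Mumford. Geodesic completeness for Sobolev metrics on the space of immersed plane curves. \emph{Forum Math. Sigma} 2, 2014.

\bibitem{EM} D.~G. Ebin and J.~Marsden. Groups of diffeomorphisms and the motion of an incompressible fluid. \emph{Ann. of Math.} 92, 1970.

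\bibitem{GM} R.~Gelman and C.~Maor. On the metric completion of immersed open curves. arXiv:2609.17719.

\bibitem{Ham} R.~S. Hamilton. An isoperimetric estimate for the Ricci flow on the two-sphere. In \emph{Modern methods in complex analysis}, Ann. of Math. Stud. 137, 1995.

\bibitem{Lang} S.~Lang. \emph{Fundamentals of differential geometry}. Springer, 1999.

\bibitem{Mag} F.~Maggi. \emph{Sets of finite perimeter and geometric variational problems}. Cambridge University Press, 2012.

\bibitem{Man} C.~Mantegazza. Smooth geometric evolutions of hypersurfaces. \emph{Geom. Funct. Anal.} 12, 2002.

\bibitem{MS} J.~H. Michael and L.~M. Simon. Sobolev and mean-value inequalities on generalized submanifolds of $\RR^n$. \emph{Comm. Pure Appl. Math.} 26, 1973.

\bibitem{Mul} O.~M\"uller. A note on closed isometric embeddings. \emph{J. Math. Anal. Appl.} 349, 2009.

\bibitem{Nir} L.~Nirenberg. On elliptic partial differential equations. \emph{Ann. Scuola Norm. Sup. Pisa} 13, 1959.

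\bibitem{Yud} V.~I. Yudovich. Non-stationary flow of an ideal incompressible liquid. \emph{USSR Comput. Math. Math. Phys.} 3, 1963.

\end{thebibliography}
\end{document}
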